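\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def \R {\mathbf{R}}
\def \Z {\mathbf{Z}}
\def \bd {\partial}
\def \x {\times}
\def \sw {\mathrm{SW}}
\def \DD {\Delta}
\def \lam {\lambda}
\def \vp {\varphi}
\def \eps {\varepsilon}

\begin{document}

\title{Knots, Crossings, and the 4-Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we give a short proof of the knot surgery formula of Fintushel
and Stern \cite{FS1}. The idea is to change the crossings of a knot two at a
time. Links then never enter the argument, and the only cut-and-paste operation
left to evaluate is a fiber sum with the $4$-torus.

We begin with the notation needed to state the formula. All manifolds are smooth
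and oriented, and all knots are oriented. Let $X$ be a closed connected
$4$-manifold with $b^+>1$ and with a homology orientation, that is, an
orientation of $H^1(X;\R)\oplus H^2_+(X;\R)$. Identify $H^2(X)$ with $H_2(X)$,
and let $\Lambda$ be the integral group ring of $H_2(X)/\text{torsion}$, with
group elements written $\exp(k)$. The Seiberg-Witten invariant of $X$ is
\[ \sw_X=\sum_{s}\sw_X(s)\exp(c_1(s))\in\Lambda, \]
where $s$ runs over the $spin^c$ structures of $X$.

Write $E(K)$ for the exterior of a knot $K$ in $S^3$. The exterior of the unknot
$O$ is a solid torus $V=S^1\x D^2$, on whose boundary the meridian of $O$ is
$\mu=S^1\x\text{pt}$ and the longitude is $\lam=\text{pt}\x\bd D^2$. Matching
meridians and longitudes identifies $\bd E(K)$ with $\bd V$. Given a torus
$T\subset X$ of self-intersection $0$, choose any identification of a tubular
neighborhood of $T$ with $S^1\x V$, and set
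\[ X_K=\bigl(X\setminus(S^1\x V)\bigr)\cup\bigl(S^1\x E(K)\bigr). \]
Every gluing allowed in \cite{FS1} arises from such a choice, because a
diffeomorphism of $S^1\x\bd V$ preserving $\pm[\lam]$ extends over $S^1\x V$.
The identity map of $\bd V$ extends to a homology equivalence $E(K)\to V$, and
this gives a homology equivalence $\pi:X_K\to X$ of degree one. We use $\pi$ to
give $X_K$ its homology orientation and to regard $\sw_{X_K}$ as an element of
$\Lambda$. Let $\DD_K$ be the symmetric Alexander polynomial of $K$, with
$\DD_K(1)=1$.

\begin{thm}[Fintushel and Stern]\label{main}
Suppose that $[T]$ has infinite order in $H_2(X)$, and let $t=\exp(2[T])$. Then
for every knot $K$,
\[ \sw_{X_K}=\sw_X\cdot\DD_K(t). \]
\end{thm}

This contains \cite[Theorem 1.5]{FS1}, where $X$ and $X\setminus T$ are simply
connected and $T$ is a fiber in a cusp neighborhood. It is known that these extra
hypotheses can be dropped (see, for example, \cite[\S4]{N}), and our proof makes
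no use of them. The realization theorem \cite[Theorem 1.1]{FS1} follows in the
usual way.

\begin{cor}
Suppose in addition that $X$ and $X\setminus T$ are simply connected. If $P$ is a
symmetric integral Laurent polynomial with $P(1)=\pm1$, then $\sw_X\cdot P(t)$ is
the Seiberg-Witten invariant of a manifold homeomorphic to $X$.
\end{cor}
\begin{proof}
By \cite{S} there is a knot with $\DD_K=\pm P$. The fundamental group of
$S^1\x E(K)$ is normally generated by that of its boundary, so $X_K$ is simply
connected. It has the intersection form of $X$, and so it is homeomorphic to $X$
by \cite{Fr}. If $P(1)=-1$, reverse its homology orientation.
\end{proof}

There are two established routes to Theorem~\ref{main}; see \cite{F,FS2} for
expositions. The original one realizes a crossing change by surgery on a
nullhomologous torus and follows a resolution tree of knots and two-component
links. Each link is assigned a $4$-manifold by sewing up its exterior, and the
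skein relation is proved twice, once for knots and once for links. Besides the
surgery formula of Morgan, Mrowka, and Szab\'o \cite{MMS}, this takes Hoste's
surgery description of sewn-up exteriors \cite{H}, a calculation with framings
and handle slides, a gluing formula for internal fiber sums, the adjunction
inequality, and a vanishing theorem for the split links at the bottom of the
tree. The second route combines Taubes' gluing theorem \cite{T} with the
Meng-Taubes theorem \cite{MT}, which equates the invariant of $S^1\x E(K)$ with
Milnor torsion. The work then lies in proving that theorem, either from axioms
for the multivariable polynomial of links or through vortex moduli spaces
\cite{D,M}.

Our proof starts from the torus surgeries of \cite{FS1}, but uses a different
recursion. Call two crossings $a,b$ of a knot diagram \emph{interlaced} if they
are met in the cyclic order $a,b,a,b$ along the knot. In this case the oriented
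smoothing of both crossings is again a knot, $J$. Let $K_{\pm\pm}$ be the four
knots obtained by choosing the signs of $a$ and $b$, and put
\[ w=t-2+t^{-1}. \]
We shall show that
\[ \sw_{X_{K_{++}}}-\sw_{X_{K_{+-}}}-\sw_{X_{K_{-+}}}+\sw_{X_{K_{--}}}
   =w\cdot\sw_{X_J}. \]
By the surgery formula, the left side comes from a single manifold. That manifold
is the fiber sum of $X_J$ with $T^4$ (Proposition~\ref{double}), and this accounts
for the factor $w$. A one-paragraph induction (Lemma~\ref{unique}) shows that the
relation determines the Alexander polynomial. Of the ingredients listed above,
we retain only the surgery formula and the separating case of Taubes' theorem,
the latter being used just for the sum with $T^4$. We also avoid following
homology orientations through that sum: the sign of $w$ is determined at the end
by viewing one manifold as a knot surgery in two ways.

The topological steps have precedents. The effect of $0$-surgery on one crossing
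circle underlies Hoste's theorem and the skein exact sequence of Ozsv\'ath and
Szab\'o \cite{OS}, whose Borromean knot is the three-dimensional counterpart of
our $T^4$. Fintushel and Stern observed in \cite{FS3} that surgery on a pair of
Bing tori turns $T^2\x S^2$ into $T^4$, which is the model case of
Proposition~\ref{double}. The two-crossing relation is Conway's relation applied
twice, and it is familiar from the Conway weight system \cite{BG}. A different
set of axioms for $\DD_K$ involving only knots is given in \cite{JWZ}. None of
these results is assumed below. We do not treat the companion theorems of
\cite{FS1} for links and for $b^+=1$.

\section{Background for the proof of Theorem~\ref{main}}

In this section we state the two gluing theorems that we use, put them in a
convenient form, and identify the result of surgery at two interlaced crossings.
Both theorems are also reviewed in \cite[Lecture 2]{FS2}.

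Let $M$ be a compact $4$-manifold with $\bd M=T^3$ and $b^+(M)>1$. For a
primitive class $\gamma\in H_1(\bd M)$, let $M(\gamma)$ be the result of
attaching $T^2\x D^2$ so that $\bd D^2$ represents $\gamma$. For
$k\in H_2(M,\bd M)$, let $\sw(\gamma,k)$ be the sum of the integers
$\sw_{M(\gamma)}(s)$ over all $s$ for which $c_1(s)|_M$ is dual to $k$.

\begin{thm}[Morgan, Mrowka, and Szab\'o \cite{MMS}]\label{mms}
If $m,\ell$ are part of a basis of $H_1(\bd M)$, then for all $k$ and all
$n\in\Z$,
\[ \sw(m+n\ell,k)=\sw(m,k)+n\,\sw(\ell,k). \]
\end{thm}

Here the homology orientations of the fillings are induced by a single choice on
$M$. We need to know them only when $\ell$ is nullhomologous in $M$ and the core
torus is nullhomologous in $M(m)$, the case used in \cite{FS1}. The first and
second real homology groups of $M(m+n\ell)$ are then quotients of those of $M$
which do not depend on $n$, and the homology orientations agree under this
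identification.

Next let $Z=Z_1\cup Z_2$ be a closed $4$-manifold with $b^+>1$, split along a
$3$-torus, and let $\varpi\in H^2(Z;\R)$ restrict nontrivially to this torus.
Taubes defines invariants $\sw_{Z_i}$ which, up to sign, depend only on $Z_i$ and
$\varpi|_{Z_i}$. They are formal series $\sum a_k\exp(k)$, $k\in H_2(Z_i)$, with
finitely many nonzero terms for which $\varpi(k)$ lies below any given bound.

\begin{thm}[Taubes {\cite[Theorems 1.1 and 2.7]{T}}]\label{taubes}
If $j_i$ is induced by the inclusion $Z_i\subset Z$, then
\[ \sw_Z=\pm\, j_1(\sw_{Z_1})\cdot j_2(\sw_{Z_2}). \]
\end{thm}

We use two standard values. The first is $\sw_{T^4}=\pm1$ \cite{W}. The second is
$\sw_{T^2\x D^2}=\pm(\tau+\tau^3+\cdots)=\pm(\tau^{-1}-\tau)^{-1}$, where
$\tau=\exp([T^2])$ and $\varpi([T^2])>0$ \cite[\S1]{T}.

To compare the invariants of different manifolds, we push them all forward to
$X$. A \emph{marked manifold} is a compact connected $3$-manifold $N$ with
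$\bd N=\bd V$, together with a class $\vp\in H^1(N;\Z)$ such that $\vp(\mu)=1$
and $\vp(\lam)=0$. Since $V\simeq S^1$, the class $\vp$ is represented by a map
$p:N\to V$ which is the identity on the boundary. This map is unique up to
homotopy rel boundary, as $H^1(N,\bd N)$ injects into $H^1(N)$. It defines a map
of degree one
\[ \pi:X_N=\bigl(X\setminus(S^1\x V)\bigr)\cup(S^1\x N)\longrightarrow X. \]
In particular $b^+(X_N)>1$, and we may define
\[ S(N)=\pi_*\sw_{X_N}\in\Lambda. \]
In general $S(N)$ is defined only up to sign. For a knot exterior we have fixed
the sign, and we write $S(K)=\sw_{X_K}$. Thus $S(O)=\sw_X$.

Let $c$ be a framed knot in $N$ with $\vp(c)=0$. We may take $p$ to be constant
on a tubular neighborhood $\nu(c)$. Extending $p$ by the same constant marks each
Dehn surgery $N(r)$ on $c$.

\begin{lem}\label{twist}
\emph{(a)} There are $A=\pm S(N)$ and $B=\pm S(N(0))$ such that
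$S(N(1/n))=\pm(A+nB)$ for all $n\in\Z$.

\emph{(b)} Suppose that $N=E(K)$ and that $c$ is unknotted and $0$-framed in
$S^3$, so that $N(1/n)$ is the exterior of a knot $K_n$. Then there is
$B=\pm S(N(0))$ such that $S(K_n)=S(K)+nB$ for all $n\in\Z$.
\end{lem}
\begin{proof}
The manifolds $X_{N(r)}$ are fillings of $M=X_N\setminus(S^1\x\nu(c))$. Their
maps $\pi$ agree on $M$ and send the rest to one circle $\Gamma\subset X$. So we
have a map $(M,\bd M)\to(X,\Gamma)$ of degree one, and $b^+(M)>1$. Since $H_2(X)$
injects into $H_2(X,\Gamma)$, the class $\pi_*c_1(s)$ is determined by the image
in $H_2(X,\Gamma)$ of the class $k$ dual to $c_1(s)|_M$. Let $m$ and $\ell$ be
the meridian and longitude of $c$. Summing Theorem~\ref{mms} over the classes $k$
with a given image proves (a), coefficient by coefficient.

In (b), $\ell$ is nullhomologous in $M$ and $S^1\x c$ is nullhomologous in $X_K$.
The homology orientations of the $X_{K_n}$ are pulled back by maps which agree
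on $M$, so they are related as Theorem~\ref{mms} requires.
\end{proof}

Let $F$ be a torus with two open disks removed. Given a marked manifold $N$, form
\[ N^+=N\cup(S^1\x F) \]
by gluing $\bd N$ to one boundary torus of $S^1\x F$. On both boundary tori we
take $\mu$ to be the $S^1$ factor and $\lam$ to be the boundary circle of $F$.
The projection to $S^1$ extends $\vp$ and marks $N^+$.

\begin{lem}\label{torus}
If $[T]$ has infinite order, then $S(N^+)=\pm\, w\cdot S(N)$.
\end{lem}
\begin{proof}
The surface $F$ is an annulus in which a disk has been replaced by a
once-punctured torus $F_0$. Hence
\[ X_N=Y\cup(T^2\x D^2),\qquad X_{N^+}=Y\cup(T^2\x F_0), \]
where $T^2=S^1\x\mu$ lies in a collar of $S^1\x\bd N$ and $Y$ is its exterior.
Collapsing $F_0$ to $D^2$ gives a map $q:X_{N^+}\to X_N$, and $\pi q$ is the map
used to define $S(N^+)$. Since $\pi_*[T^2]=[T]$, there is a class
$\varpi\in H^2(X_N;\R)$ which is positive on $T^2$. On $X_{N^+}$ use $q^*\varpi$,
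and on $T^4=T^2\x(F_0\cup D^2)$ use the pullback of $\varpi|_{T^2}$. These
classes agree on the pieces which the three manifolds share.

Put $v=\tau^{-1}-\tau$. Theorem~\ref{taubes} for $T^4$ gives
$\sw_{T^2\x F_0}=\pm v$, because $H_2(T^2\x F_0)$ injects into $H_2(T^4)$. For
$X_N$ it says that the image of $\sw_Y$ is $\pm v\cdot\sw_{X_N}$. For $X_{N^+}$
it therefore gives $q_*\sw_{X_{N^+}}=\pm v^2\cdot\sw_{X_N}$. Finally,
$\pi_*(v^2)=w$.
\end{proof}

We now turn to crossings. Draw a crossing of $K$ with both strands pointing up.
Just to its left, a small disk $D$ perpendicular to the page meets $K$ in two
points of opposite sign. We call $D$ a \emph{crossing disk}, and $c=\bd D$, with
its $0$-framing, a \emph{crossing circle}. Then $\vp(c)=0$, surgery on $c$ with
coefficient $1/n$ inserts $n$ full twists, and $+1$-surgery changes a negative
crossing to a positive one. Cutting $K$ at $D$ and joining the two loose ends on
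each side gives the oriented smoothing.

\begin{prop}\label{double}
Let $J$ be the knot obtained by smoothing two interlaced crossings of $K$. The
marked manifold $N$ obtained from $E(K)$ by $0$-surgery on both crossing circles
is $E(J)^+$.
\end{prop}
\begin{proof}
Thicken one of the crossing disks to a ball $Q=D\x[-1,1]$ which meets $K$ in
$\{\text{two points}\}\x[-1,1]$. The $0$-framing of $c$ is the one given by the
sphere $\bd Q$. So $0$-surgery amounts to cutting along $\bd Q$, attaching a
$2$-handle along $c$ to each side, and regluing; the two handles make up the new
solid torus. The inside becomes $S^2\x[-1,1]$, which still meets $K$ in
$\{\text{two points}\}\x[-1,1]$. On the outside we may take the handle to be
$D\x[-\frac12,\frac12]$, and we get the complement in $S^3$ of the two balls
$D\x[\frac12,1]$ and $D\x[-1,-\frac12]$. The smoothing of $K$ is formed from
$K\setminus Q$ by adding an unknotted arc in each of these balls, so the balls
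can be absorbed into its tubular neighborhood.

Do this at both crossings and remove a neighborhood of $K$. We see that $N$ is
$E(J)$ with two copies of $(\text{annulus})\x[-1,1]$ attached along four disjoint
meridional annuli in $\bd E(J)$. The union $P$ of these two pieces with a collar
of $\bd E(J)$ is a circle bundle whose fibers are meridians, and the rest of $N$
is a copy of $E(J)$. The base of $P$ is an annulus with two bands attached. It is
orientable, since $\vp$ orients the fibers. It has Euler number $-2$, and it has
two boundary circles, since $\bd N$ is connected. So the base is $F$.

As $\vp$ takes the value $1$ on a fiber, there is a trivialization $P=S^1\x F$ in
which $\vp$ vanishes on $F$. On each boundary torus of $P$, the boundary circle
of $F$ then generates the kernel of $\vp$. It is therefore the longitude of $J$
on one torus and the longitude of $K$ on the other. Thus $N=E(J)^+$.
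\end{proof}

\section{The proof of Theorem~\ref{main}}

We first show that pairs of crossings suffice to compute the Alexander
polynomial. The Conway polynomial of a knot is even, so it can be written
$\nabla_K(z)=C_K(z^2)$ with $C_K\in\Z[x]$, and then $\DD_K(t)=C_K(w)$
\cite[Chapter 8]{L}. For a knot invariant $f$ and a pair of interlaced crossings,
write
\[ \delta f=f(K_{++})-f(K_{+-})-f(K_{-+})+f(K_{--}). \]

\begin{lem}\label{unique}
Let $f$ be a knot invariant with values in $\Lambda$, and let $u\in\Lambda$. If
$\delta f=u\cdot f(J)$ for every pair of interlaced crossings, then
$f(K)=C_K(u)\cdot f(O)$ for every knot $K$.
\end{lem}
\begin{proof}
Two applications of the skein relation $\nabla_+-\nabla_-=z\nabla_0$ show that
$K\mapsto C_K(u)$ satisfies the hypothesis. After subtracting $C_K(u)f(O)$ we may
assume that $f(O)=0$, and we prove that $f=0$ by induction on the number of
crossings. Fix a diagram and a crossing $a$, and let $d=f(K_+)-f(K_-)$ be the
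change in $f$ at $a$. The crossing $a$ divides the diagram into two loops, and
the crossings interlaced with $a$ are those between one loop and the other.
Switching one of them changes $d$ by $\pm u f(J)$, which is zero because $J$ has
fewer crossings. So in computing $d$ we may suppose that the first loop passes
over the second at all of these crossings. But then $K_+$ and $K_-$ are both the
connected sum of the two loops, and $d=0$. Hence $f$ takes the same value on all
diagrams with the given projection, and one of these is a diagram of the unknot.
\end{proof}

We apply this to $f=S$. Signs will be controlled by the following remark.

\smallskip
\noindent$(*)$\quad\emph{If two polynomial functions $g,h:\Z^k\to\Lambda$ agree up
to sign at every point, then $g=h$ or $g=-h$.}
\smallskip

\noindent Indeed, $\Lambda$ is an integral domain of characteristic zero, so
$(g-h)(g+h)$ is the zero polynomial and one of its factors vanishes.

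Consider a pair of interlaced crossings. Let $N(r,r')$ be the result of surgery
on their crossing circles in $E(K_{--})$, and let $K(i,n)$ be the knot with
exterior $N(1/i,1/n)$. By Lemma~\ref{twist}(b) for the second circle,
\[ g(n)=S(K(1,n))-S(K(0,n)) \]
is an affine function of $n$. Its slope is $g(1)-g(0)=\delta S$. By
Lemma~\ref{twist}(b) for the first circle, $g(n)=\pm S(N(0,1/n))$. By
Lemma~\ref{twist}(a) for the second circle, this equals $\pm(A+nB)$ with
$B=\pm S(N(0,0))$. So $(*)$ gives $\delta S=\pm S(N(0,0))$, and
Proposition~\ref{double} and Lemma~\ref{torus} give
\begin{equation}\label{rel}
\delta S=\pm\, w\cdot S(J).
\end{equation}
It remains to see that the sign in \eqref{rel} is constant, and that it is
positive.

The five knots in \eqref{rel} depend only on the singular knot $G$ in which the
two crossings are replaced by double points. Any two such singular knots $G$ and
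$G'$ have the same chord diagram, so they differ by isotopy and crossing changes
\cite[\S3.4]{CDM}. A crossing change takes place in a neighborhood of an arc, and
by general position these arcs can be made disjoint. Thus there are disjoint
crossing disks $D_1,\dots,D_k$, missing the double points, such that $G'$ belongs
to the family $G(\mathbf n)$, $\mathbf n\in\Z^k$, obtained from $G$ by
$1/n_i$-surgery on each $\bd D_i$. Each $\bd D_i$ has linking number zero with
all five knots. By Lemma~\ref{twist}(b), the values of $\delta S$ and of
$w\cdot S(J)$ on $G(\mathbf n)$ are affine in each $n_i$, and so they are
polynomials in $\mathbf n$. By $(*)$, relation \eqref{rel} holds for $G$ and $G'$
with a common sign. If $S(J)\ne0$ for some $G$, the sign for that $G$ therefore
serves for every $G'$; otherwise either sign serves. Lemma~\ref{unique} now
provides a sign $\eps$, independent of $K$, such that
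\begin{equation}\label{eps}
\sw_{X_K}=\sw_X\cdot C_K(\eps w).
\end{equation}

If $\sw_X=0$ we are finished, so suppose that $\sw_X\ne0$. Choose a circle $U$ in
$V=E(O)$ such that $O\cup U$ is the $(2,4)$ torus link, and give it the
$0$-framing. The torus $T'=S^1\x U\subset X$ has self-intersection $0$ and
represents $2[T]$. So \eqref{eps} also holds for knot surgery along $T'$, with
some sign $\eps'$ and with $w$ replaced by
\[ t^2-2+t^{-2}=4w+w^2. \]
Let $K$ be a trefoil, for which $C_K(x)=1+x$. Replacing a neighborhood of $U$ by
$E(K)$ turns $V$ into the exterior of a satellite $K'$ of $K$, with unknotted
pattern and winding number $2$. The satellite formula \cite[Theorem 6.15]{L}
gives $\DD_{K'}(t)=\DD_K(t^2)$, that is, $C_{K'}(x)=1+4x+x^2$. By construction,
surgery along $T$ with $K'$ and surgery along $T'$ with $K$ produce the same
manifold with the same map to $X$, and hence with the same homology orientation.
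Comparing the two values of its invariant, we get
\[ \sw_X\cdot(1+4\eps w+w^2)=\sw_X\cdot\bigl(1+\eps'(4w+w^2)\bigr). \]
Cancel $\sw_X$. Since $[T]$ has infinite order, $1$, $w$, and $w^2$ are linearly
independent. The coefficients of $w^2$ give $\eps'=1$, and those of $w$ then give
$\eps=1$. So \eqref{eps} reads $\sw_{X_K}=\sw_X\cdot\DD_K(t)$ for every knot,
which is Theorem~\ref{main}. \qed

\end{document}
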